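\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On the first-order rigidity of generalized Baumslag-Solitar groups: heights and bi-interpretability with arithmetic}
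\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Baumslag-Solitar group $\BS(m,n)$ is bi-interpretable with the ring of integers whenever neither of $m,n$ divides the other; in particular, one first-order sentence characterizes it among all finitely generated groups. The same holds for every generalized Baumslag-Solitar (GBS) group whose modular group is not generated, up to sign, by an integer, and for a class of GBS groups of higher rank containing a CAT(0) group of Leary and Minasyan.
\end{abstract}

\section{Introduction}

The problem of classifying groups up to elementary equivalence goes back to Tarski and Malcev. For a finitely generated group $G$, it asks first of all which other finitely generated groups satisfy the same first-order sentences. If there are none up to isomorphism, then $G$ is called \textit{first-order rigid}. If a single sentence suffices to tell $G$ apart from all the others, then $G$ is called \textit{quasi-finitely axiomatizable}, or QFA \cite{Nie03}.

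Many of the known rigid groups are arithmetic in nature, such as the non-uniform higher rank lattices of \cite{ALM19}. A standard route to rigidity is to prove that the group is \textit{bi-interpretable} with the ring $\bbZ$. This implies the QFA property \cite{Khe07,Nie07}, and it also leads to a description of the definable sets and of all the models of the theory \cite{KMS21,DM24}.

Groups acting on trees tend to behave in the opposite way. The non-abelian free groups $F_n$ all have the same theory \cite{KM06,Sel06}, and hence so do the groups $F_n\times\bbZ$. Moreover, that theory is stable \cite{Sel13}, so no formula can say that one reduced word is a prefix of another.

Both behaviours occur among \textbf{generalized Baumslag-Solitar groups} (GBS), the groups that split as finite graphs of infinite cyclic groups. This class contains the groups $F_n\times\bbZ$ and the groups
$$\BS(m,n)=\gen{a,t\mid ta^mt^{-1}=a^n}.$$
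A GBS group $G$ comes with a \textit{modular homomorphism} $\Delta:G\to\bbQ^*$, recording how conjugation rescales the powers of a vertex generator. For $\BS(m,n)$, the \textit{modular group} $\Delta(G)$ is generated by $n/m$.

\vspace{0.5cm}

The solvable case is well understood. For $n\ge2$, Nies showed that $\BS(1,n)$ is QFA, see \cite{Nie07}, and Khelif showed that it is bi-interpretable with $\bbZ$ \cite{Khe07}; Daniyarova and Myasnikov described all the models of its theory \cite{DM24}. Less is known in the non-solvable case. Casals-Ruiz and Kazachkov proved that elementarily equivalent Baumslag-Solitar groups are isomorphic \cite{CK12}. Recently, Kharlampovich and Miasnikov interpreted arithmetic in every GBS group with $\Delta(G)\not\subseteq\{\pm1\}$, and obtained bi-interpretability for the solvable ones \cite{KM26}. As far as we know, it was open whether any non-solvable GBS group, for instance $\BS(2,3)$, is first-order rigid or bi-interpretable with $\bbZ$.

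We settle both questions for the GBS groups whose modular group contains a number that is neither an integer nor the inverse of an integer. We call these groups \textbf{mixed}. They include $\BS(m,n)$ whenever $m\nmid n$ and $n\nmid m$, and every GBS group whose modular group has rank at least two.

\begin{introthm}[Theorem \ref{thm:biint}]\label{intro:biint}
Every mixed GBS group is bi-interpretable with the ring $\bbZ$.
\end{introthm}

\begin{introthm}[Corollary \ref{cor:rigid}]\label{intro:rigid}
Every mixed GBS group $G$ is QFA, and is a prime model of its theory. The groups elementarily equivalent to $G$ are exactly its non-standard versions $G(R)$, where $R$ is a ring elementarily equivalent to $\bbZ$.
\end{introthm}

In particular, a mixed GBS group is elementarily equivalent to another GBS group only if the two are isomorphic. We now describe the ingredients of the proof.

\paragraph{Affine paths and heights.}

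The mixed condition can be pictured in the \textit{affine representation}, used by Ascari, Casals-Ruiz and Kazachkov to study the isomorphism problem \cite{ACK25}. It records a power of a vertex generator as a point of a positive cone, with one coordinate for each prime. Conjugation moves this point by translations, and a conjugation can be carried out only as long as the point stays in the cone.

The group is mixed exactly when one of these translations increases some coordinate and decreases another. A point moved in such a direction meets the boundary of the cone both forwards and backwards. On the Bass-Serre tree, the two coordinates give two \textbf{heights}, which grow in opposite directions along the axis of a hyperbolic element $t$. No formula needs to mention the heights: their role is to guarantee that some elliptic element fixes two given vertices and moves a given edge. Such an element is a first-order witness that the edge is not between the two vertices.

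\paragraph{Cut points and markers.}

The main step is to store an arbitrarily long sequence of group elements in a tuple of bounded length. As in free monoids \cite{Qui46}, we multiply the entries together with separators in between; our separators are large powers of $t$. One height controls the part of the product before a separator, and the other controls the part after it. This makes the midpoint of each separator definable, up to a vertex stabilizer (Proposition \ref{prop:cut}). To remove the remaining ambiguity we insert \textbf{markers}, which are paths that can be fixed only by elliptic elements lying deep inside the cone (Proposition \ref{prop:marker}).

\paragraph{Groups of higher rank.}

The argument applies equally to graphs of groups with all vertex and edge groups $\bbZ^d$, and we write it in this generality. Here $\Delta$ takes values in $\GL_d(\bbQ)$. When its image is bounded, as it is for the CAT(0) groups of Leary and Minasyan \cite{LM21}, we determine exactly which groups are QFA.

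\begin{introthm}[Theorem \ref{thm:bounded}]
Let $G$ be a GBS group of rank $d$ with bounded modular group. Then $G$ is QFA if and only if it is bi-interpretable with $\bbZ$, if and only if it acts faithfully on its minimal Bass-Serre tree.
\end{introthm}

\begin{remark*}
In rank one, the last theorem says that a GBS group with $\Delta(G)\subseteq\{\pm1\}$ is never QFA. The only GBS groups of rank one for which the QFA property remains undecided are the non-solvable ones whose modular group is generated, up to sign, by an integer $n\ge2$, such as $\BS(2,4)$. These have only one of the two heights, and we do not settle this case; see Question \ref{quest}.
\end{remark*}

\section{GBS groups and heights}

In this section we attach a lattice to every vertex and edge of the Bass-Serre tree, and use these lattices to describe fixed subtrees. We then define the two heights of a mixed group. For standard facts about actions on trees we refer to \cite{Ser80,CM87}.

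\subsection{Lattices and the modular homomorphism}

Let $d\ge1$. A \textbf{GBS group of rank $d$} is the fundamental group $G$ of a finite graph of groups whose vertex and edge groups are all isomorphic to $\bbZ^d$. It is finitely presented and torsion-free. We replace its Bass-Serre tree by a minimal invariant subtree $T$, and we say that $G$ is \textbf{faithful} if it acts faithfully on $T$.

A \textit{cell} of $T$ is a vertex or an edge. The stabilizers $G_c$ of the cells are pairwise commensurable. For a subtree $S$, we write $G_S$ for its pointwise stabilizer. A \textit{half-tree} is one of the two components left by removing the interior of an edge; its \textit{root} is the endpoint of that edge which it contains.

Fix a vertex $o$, and identify $A:=G_o$ with $\bbZ^d$. Every elliptic element $x$ has a power $x^m\in A$ with $m\ge1$, and we set $\iota(x):=\frac1m\cdot x^m\in\bbQ^d$. The restriction of $\iota$ to a stabilizer $G_c$ is an injective homomorphism. Its image $\Lambda(c)$ is a \textit{lattice}, that is, a subgroup of $\bbQ^d$ isomorphic to $\bbZ^d$.

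Conjugation by $g\in G$ restricts to an isomorphism between two finite-index subgroups of $A$. Hence there is a unique $\Delta(g)\in\GL_d(\bbQ)$ such that $\iota(gxg^{-1})=\Delta(g)\iota(x)$ for all elliptic $x$. This defines the \textbf{modular homomorphism} $\Delta$, which up to conjugacy does not depend on $o$. We have $\Lambda(gc)=\Delta(g)\Lambda(c)$. The kernel
$$K:=\ker\Delta$$
contains all the elliptic elements.

\begin{lem}\label{lem:fix}
Let $S\subseteq T$ be a finite subtree, and let $x\in G$ fix a vertex of $S$. Then $x\in G_S$ if and only if $\iota(x)\in\Lambda(e)$ for every edge $e$ of $S$. In particular $\iota(G_S)$ is the lattice $\Lambda(S):=\bigcap_{c}\Lambda(c)$, where $c$ ranges over the cells of $S$.
\end{lem}
\begin{proof}
Suppose that $x$ fixes an endpoint $v$ of an edge $e$. Since $G_e\le G_v$ and $\iota$ is injective on $G_v$, we have $x\in G_e$ if and only if $\iota(x)\in\Lambda(e)$. The statement follows by induction on the number of edges of $S$.
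\end{proof}

\begin{rmk}
Suppose that $d=1$, and that $x$ is the $n$-th power of a generator of $G_v$. The affine representation of \cite{ACK25} records $x$ as the vector of exponents of the primes in $n$. The element $x$ fixes an edge $e$ at $v$ when the index $[G_v:G_e]$ divides $n$, that is, when subtracting the exponent vector of this index does not take us out of the positive cone. So Lemma \ref{lem:fix} says that $x$ fixes a path starting at $v$ precisely when the projection of the path is an \textit{affine path} starting at $x$.
\end{rmk}

\begin{lem}\label{lem:affine}
There is a homomorphism $\varphi:G\to\bbQ^d\rtimes\GL_d(\bbQ)$, with linear part $\Delta$, which sends each elliptic element $x$ to the translation by $\iota(x)$. In particular, $\ker\varphi$ is contained in $K$ and contains no non-trivial elliptic element.
\end{lem}
\begin{proof}
Consider the presentation of $G$ associated with a maximal tree of the quotient graph. Send each element $x$ of a vertex group to the translation by $\iota(x)$, and each stable letter $s$ to the linear map $\Delta(s)$. The relations are preserved, because $\iota(sxs^{-1})=\Delta(s)\iota(x)$. Every elliptic element is conjugate into one of these vertex groups, so its image is as stated.
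\end{proof}

\subsection{Mixed groups}

\begin{defn}
A matrix in $\GL_d(\bbQ)$ is \textbf{mixed} if both it and its inverse have an eigenvalue that is not an algebraic integer. The group $G$ is \textbf{mixed} if $\Delta(G)$ contains a mixed matrix.
\end{defn}

For $d=1$, this agrees with the definition in the introduction.

\begin{lem}\label{lem:rank-one}
Let $d=1$. Then $G$ is mixed if and only if the group $\{|\Delta(g)|:g\in G\}$ is not generated by an integer. If $G$ is mixed, then it is faithful.
\end{lem}
\begin{proof}
If this group is generated by an integer, then $G$ is not mixed. Conversely, suppose that it is non-trivial and consists of integers and their inverses, and let $n$ be its least element greater than $1$. If $k>1$ belongs to the group, then $k/n\ge1$ belongs to it too, and so it is an integer. By induction, $k$ is a power of $n$.

The image under $\iota$ of the kernel of the action is a cyclic subgroup of $\bbQ$ invariant under $\Delta(G)$. It is therefore trivial unless $\Delta(G)\subseteq\{\pm1\}$.
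\end{proof}

\textit{From now on, up to the end of Section \ref{sec:consequences}, we assume that $G$ is a mixed GBS group of rank $d$.} We fix $t\in G$ with $\Delta(t)$ mixed. Since $t\notin K$, it is hyperbolic. Let $L$ be its axis and $\ell$ its translation length, and choose the base vertex $o$ on $L$. We number the vertices of $L$ as $w_k$, for $k\in\bbZ$, so that $w_0=o$ and $tw_k=w_{k+\ell}$, and we set $J:=[o,to]$.

The matrix $\Delta(t)$ has infinite order. Hence the subgroup
$$P:=\gen{t}K$$
has a homomorphism $\delta:P\to\bbZ$ with kernel $K$, defined by $\delta(t)=1$.

\subsection{Heights}

\begin{lem}\label{lem:heights}
There are real-valued functions $f^+,f^-$ on the set of lattices such that, for all lattices $\Lambda,\Lambda'$,
$$f^\pm(\Lambda\cap\Lambda')=\max\{f^\pm(\Lambda),f^\pm(\Lambda')\}\qquad\text{and}\qquad f^\pm(\Delta(t)\Lambda)=f^\pm(\Lambda)\pm1.$$
\end{lem}
\begin{proof}
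If $d=1$, choose primes $p,q$ with $v_p(\Delta(t))>0>v_q(\Delta(t))$, and set
$$f^+(r\bbZ)=\frac{v_p(r)}{v_p(\Delta(t))},\qquad f^-(r\bbZ)=\frac{v_q(r)}{|v_q(\Delta(t))|}.$$
In general, apply Lemma \ref{lem:app-height} to $\Delta(t)^{-1}$ and to $\Delta(t)$, respectively.
\end{proof}

The first property implies that $f^\pm(\Lambda)\ge f^\pm(\Lambda')$ whenever $\Lambda\subseteq\Lambda'$. For a cell or a finite subtree $S$, we define its \textbf{heights} as $f^\pm(S):=f^\pm(\Lambda(S))$. Thus $f^\pm(S)$ is the maximum of $f^\pm$ over the cells of $S$, and
\begin{equation}\label{eq:shift}
f^\pm(gS)=f^\pm(S)\pm\delta(g)\qquad\text{for all }g\in P.
\end{equation}
In particular $K$ preserves both heights. The height $f^+$ tends to $+\infty$ along the positive ray of $L$, and $f^-$ tends to $+\infty$ along the negative ray.

\begin{defn}
An edge $e$ is \textbf{detached} from a pair of vertices $v,v'$ if some element of $G$ fixes $v$ and $v'$ but does not fix $e$.
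\end{defn}

\begin{lem}\label{lem:detached}
If $e$ is detached from $v,v'$, then $e$ does not lie in $[v,v']$. If $f^+(e)>f^+([v,v'])$ or $f^-(e)>f^-([v,v'])$, then $e$ is detached from $v,v'$.
\end{lem}
\begin{proof}
The first statement is clear. Either inequality gives $\Lambda([v,v'])\not\subseteq\Lambda(e)$. By Lemma \ref{lem:fix}, some $x\in G_{[v,v']}$ has $\iota(x)\notin\Lambda(e)$, and so $x\notin G_e$.
\end{proof}

\begin{lem}\label{lem:axis}
If $g\in K$ and $gJ\subseteq L$, then $g$ fixes $J$ pointwise.
\end{lem}
\begin{proof}
There are $j\in\bbZ$ and $\epsilon=\pm1$ such that $gw_k=w_{j+\epsilon k}$ for $0\le k\le\ell$. Since $g$ preserves heights,
$$\epsilon=f^+(w_{j+\epsilon\ell})-f^+(w_j)=f^+(w_\ell)-f^+(w_0)=1.$$
Set $\sigma(i)=\sum_{k=0}^{\ell-1}f^+(w_{i+k})$. Then $\sigma(i+1)-\sigma(i)=1$ for all $i$, whereas $\sigma(j)=\sigma(0)$. Hence $j=0$.
\end{proof}

\subsection{The kernel of the modular homomorphism}

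\begin{lem}\label{lem:centralizer}
There is a conjugate $A'$ of $A$ such that the centralizer of $A\cup A'$ is contained in a vertex stabilizer and is commensurable with $A$. Moreover, $\ker\varphi$ contains a hyperbolic element.
\end{lem}
\begin{proof}
A cell $c$ fixed by $A$ satisfies $f^\pm(c)\le f^\pm(o)$. So the subtree $\Fix(A)$ meets $L$ in a finite segment $I\ni o$, and $I$ is also the projection of $\Fix(A)$ to $L$. Choose $n$ with $t^nI\cap I=\emptyset$, and let $A'=t^nAt^{-n}$. Then $\Fix(A)$ and $\Fix(A')$ are disjoint. The centralizer of $A\cup A'$ preserves both of these subtrees, so it fixes the bridge between them pointwise. It also contains $A\cap A'$, and the first statement follows.

The group $A$ does not fix the endpoint of the bridge that lies in $\Fix(A')$. So there are $a\in A$ and $a'\in A'$ that do not commute. Their images under $\varphi$ are translations, so $[a,a']$ is a non-trivial element of $\ker\varphi$. It is hyperbolic by Lemma \ref{lem:affine}.
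\end{proof}

We fix a hyperbolic element $h\in\ker\varphi$, and denote by $\cC\subseteq K$ its conjugacy class in $G$. The heights are bounded on the axis of any hyperbolic element of $K$, so such an axis shares no ray with $L$. In particular $T\ne L$, and hence some half-tree is disjoint from $L$.

\begin{lem}\label{lem:halftree}
Let $Y$ be a half-tree with root $v$.
\begin{enumerate}
\item There is $u\in K$ with $uL\subseteq Y$.
\item Given edges $e_1,\dots,e_r$ of $T$, there is a half-tree $Y'\subseteq Y$ such that, for every vertex $\alpha\in Y'$, the segment $[v,\alpha]$ contains a $K$-translate of each $e_i$.
\end{enumerate}
\end{lem}
\begin{proof}
The union of the axes of the hyperbolic elements of $K$ is a non-empty subtree \cite[Proposition 3.1]{CM87}. It is $G$-invariant because $K$ is normal, so it is equal to $T$. Therefore the edge bounding $Y$ lies on the axis of some $k\in K$, and we can assume that $k$ translates towards $Y$. The projection of $L$ to this axis is bounded, so $k^nL\subseteq Y$ for large $n$. This proves the first item.

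For the same reason, $Y$ contains a $K$-translate of $e_1$. Let $Y_1\subseteq Y$ be the half-tree bounded by this translate that does not contain $v$. Every path from $v$ to $Y_1$ crosses the translate. We obtain $Y'$ by repeating the argument with $Y_1$ and $e_2$, and so on.
\end{proof}

\begin{lem}\label{lem:faithful}
If $G$ is faithful, then the centralizer of $\cC$ is trivial.
\end{lem}
\begin{proof}
An element $g$ centralizing $\cC$ acts by a translation on the axis of each element of $\cC$. The only $t$-invariant line is $L$, so $h$ and $tht^{-1}$ have different axes. Thus $g$ preserves two different lines, and is elliptic. It follows that $g$ fixes all these axes pointwise. Their convex hull is $G$-invariant, hence equal to $T$, and so $g=1$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $G=\gen{a,t\mid ta^2t^{-1}=a^3}$, with $A=\gen{a}$. Then $\Delta(t)=3/2$, and the edge $t^kJ$ has lattice $3\cdot(3/2)^k\bbZ$. The heights are the $3$-adic and the $2$-adic valuation, so $f^+(t^kJ)=k+1$ and $f^-(t^kJ)=-k$. The element $a^{2^i3^j}$ fixes exactly the segment $[t^{-i}o,t^jo]$ of $L$. In the affine representation, its conjugacy class is the finite diagonal of $\bbN^2$ through $(i,j)$, which ends on the boundary of the cone at both sides.
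\end{ex}

\begin{ex}\label{ex:24}
Let $G=\gen{a,t\mid ta^2t^{-1}=a^4}$. This group is not mixed. The element $a^2$ fixes the whole negative ray of the axis of $t$, so no function can play the role of $f^-$.
\end{ex}

\section{Arithmetic in a mixed GBS group}

In this section we interpret the ring $\bbZ$ in $G$, on the quotient $P/K$. In rank one, an interpretation of $\bbZ$ is already given in \cite{KM26}, also using centralizers. There, divisibility is expressed through commutators; we use translation lengths instead, which works in every rank.

From now on, \textit{definable} means definable in the language of groups, with parameters.

\subsection{Definable subgroups}

\begin{lem}\label{lem:definable}
The stabilizer of each cell is definable, and so are $K$ and $P$.
\end{lem}
\begin{proof}
Let $Z\cong\bbZ^d$ be the centralizer given by Lemma \ref{lem:centralizer}. It is the centralizer of $2d$ elements, so it is definable. A cell stabilizer is commensurable with $Z$. It is therefore a finite union of cosets of $\{x^m:x\in Z\}$ for some $m\ge1$, and hence definable.

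An element $g$ belongs to $K$ if and only if it centralizes $A\cap gAg^{-1}$. So $K$ is definable.

The centralizer $C(t)$ acts on $L$ by translations, and the kernel of this action lies in $K$. So $C(t)K/K$ is cyclic, and its non-trivial subgroup $P/K$ consists of the $m$-th powers for some $m\ge1$. Thus $P=\{c^mk:c\in C(t),\ k\in K\}$.
\end{proof}

We identify $P/K$ with $\bbZ$ by means of $\delta$. Addition and the constant $1$ are then definable.

\subsection{Order and multiplication}

\begin{lem}\label{lem:order}
The order of $P/K=\bbZ$ is definable.
\end{lem}
\begin{proof}
Let $g\in P\cap C(t)$ and $j=\delta(g)$. The element $t^{-j}g\in K$ preserves $L$, so $go=t^jo$ by Lemma \ref{lem:axis}. Thus $A\cap gAg^{-1}$ is the pointwise stabilizer of $[o,t^jo]$. If $j\ge2$, this group fixes $t^2o$. If $j\le1$, then
$$f^+([o,t^jo])\le f^+(J)<f^+(tJ),$$
so the group does not fix $tJ$ pointwise; as it fixes $o$, it does not fix $t^2o$. Hence the condition $j\ge2$ is definable.
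\end{proof}

\begin{lem}\label{lem:divisibility}
There is an integer $\kappa\ge1$ such that, for all $N\ge1$ coprime with $\kappa$ and all $j\in\bbZ$, the following are equivalent:
\begin{enumerate}
\item $N$ divides $j$.
\item Every $g\in P$ with $\delta(g)=N$ commutes with some $c\in P$ with $\delta(c)=j$.
\end{enumerate}
\end{lem}
\begin{proof}
If $N$ divides $j$, we can take $c=g^{j/N}$.

For the converse, use Lemma \ref{lem:halftree} to find $u\in K$ with $uL\cap L=\emptyset$. Let the bridge between the two lines go from $w_r\in L$ to $uw_s\in uL$, and let $D\ge1$ be its length. Replacing $u$ by $u^{-1}$ exchanges $r$ and $s$, so we can assume that $r\ge s$. Set $\kappa=D+r-s$.

Let $g=ut^N$. The geodesic from $w_r$ to $gw_r=uw_{r+N\ell}$ consists of the bridge, followed by the segment $u[w_s,w_{r+N\ell}]$. Its first edge is not in $L$, and its last edge is in $uL=gL$. So it does not backtrack along its own $g$-translate, and $g$ has translation length $N\ell+\kappa$.

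Suppose that $c\in P$ commutes with $g$ and that $\delta(c)=j$. Then $c$ translates the axis of $g$ by some signed distance $\lambda\in\bbZ$. The element $c^{N\ell+\kappa}g^{-\lambda}$ is elliptic, so it belongs to $K$, and $(N\ell+\kappa)j=\lambda N$. Hence $N$ divides $\kappa j$, and therefore $j$.
\end{proof}

\begin{prop}\label{prop:ring}
The multiplication of $P/K=\bbZ$ is definable. Thus the ring $\bbZ$ is interpreted in $G$.
\end{prop}
\begin{proof}
We use least common multiples, following J.~Robinson \cite{Rob49}. For $x\ge0$, the numbers $\kappa x+1$ and $\kappa x+\kappa+1$ are coprime with $\kappa$ and with each other. By Lemmas \ref{lem:order} and \ref{lem:divisibility}, their least positive common multiple
$$\kappa^2x^2+\kappa(\kappa+2)x+\kappa+1$$
is a definable function of $x$. Since $\kappa$ is a constant, $x\mapsto x^2$ is definable. Finally, $2xy=(x+y)^2-x^2-y^2$.
\end{proof}

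\section{Coding finite sequences}

In this section we construct one formula which recovers every finite sequence of elements of $\cC$ from a tuple of $d+3$ elements of $G$.

\subsection{Cut points}

\begin{defn}
For $y,W,z\in G$, we write $\Cut(y;W,z)$ if, for every edge $e$ of $J$, the edge $ye$ is detached from the pair $o,\ yz^{-1}o$ and from the pair $yzo,\ Wo$.
\end{defn}

This is a first-order condition on $y,W,z$. Indeed, $J$ has finitely many edges, and the stabilizers involved are conjugates of the definable subgroups $A$ and $G_e$ by words in $y,W,z$.

\begin{prop}\label{prop:cut}
Let $b_0,\dots,b_{n+1}\in K$. For $M\ge1$, set $z=t^M$ and
$$X_0=1,\qquad X_{i+1}=X_i\,z\,b_i\,z\quad(0\le i\le n+1),\qquad W=X_{n+2}.$$
If $M$ is large enough, then the following hold for all $1\le i\le n+1$:
\begin{enumerate}
\item $\Cut(X_i;W,z)$.
\item If $y\in P$ satisfies $\delta(y)=2Mi$ and $\Cut(y;W,z)$, then $y\in X_iA$.
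\end{enumerate}
\end{prop}
\begin{proof}
Let $B$ be an upper bound for $|f^\pm(c)|$, where $c$ ranges over the cells of $J$ and of the segments $[o,b_io]$. We show that every $M>2B$ works. Note that $X_i\in P$ and $\delta(X_i)=2Mi$.

There is a path from $o$ to $Wo$, not necessarily reduced, obtained by concatenating the following \textit{pieces}, for $i=0,\dots,n+1$:
$$X_it^kJ\quad(0\le k<M),\qquad X_iz[o,b_io],\qquad X_{i+1}t^kJ\quad(-M\le k<0).$$
We assign to these pieces the \textit{levels} $2Mi+k$, $2Mi+M$ and $2M(i+1)+k$, respectively. The levels are non-decreasing along the path. By \eqref{eq:shift}, every cell $c$ in a piece of level $\lambda$ satisfies
\begin{equation}\label{eq:level}
|f^+(c)-\lambda|\le B\qquad\text{and}\qquad|f^-(c)+\lambda|\le B.
\end{equation}

Let $e$ be an edge of $J$. The segment $[o,X_iz^{-1}o]$ is covered by pieces of level at most $2Mi-M$. Hence
$$f^+([o,X_iz^{-1}o])\le2Mi-M+B<2Mi-B\le f^+(X_ie).$$
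The segment $[X_izo,Wo]$ is covered by pieces of level at least $2Mi+M$. Hence
$$f^-([X_izo,Wo])\le-2Mi-M+B<-2Mi-B\le f^-(X_ie).$$
The first item now follows from Lemma \ref{lem:detached}.

Let $y$ be as in the second item, and let $e$ be an edge of $J$. We have
$$ye\subseteq[yz^{-1}o,yzo]\subseteq[yz^{-1}o,o]\cup[o,Wo]\cup[Wo,yzo].$$
By Lemma \ref{lem:detached}, the edge $ye$ lies in neither the first nor the last of these three segments. So it lies in $[o,Wo]$, and hence in some piece. Since $|f^+(ye)-2Mi|\le B$, it follows from \eqref{eq:level} that the level of this piece differs from $2Mi$ by at most $2B<M$. All such pieces have the form $X_it^kJ$, and are contained in $X_iL$.

Therefore the element $X_i^{-1}y\in K$ maps $J$ into $L$. It fixes $o$ by Lemma \ref{lem:axis}.
\end{proof}

\subsection{Markers}

Two consecutive cut points determine the double coset $Azb_izA$, but not the element $b_i$. The next proposition shows that, for suitable $b_i$, the double coset is enough.

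\begin{prop}\label{prop:marker}
Let $g_1,\dots,g_n\in\cC$. There are a finite-index subgroup $A_0\le A$ centralized by $g_1,\dots,g_n$, and an element $u\in K$, with the following property. If $z=t^M$ with $M\ge1$, and $g,g'\in\cC$ centralize $A_0$, then
$$zu^{-1}gz\in A\,zu^{-1}g'z\,A\qquad\Longrightarrow\qquad g=g'.$$
\end{prop}
\begin{proof}
STEP 1: We choose $A_0$. Let $S$ be the convex hull of $o,g_1o,\dots,g_no$, and set $A_0=G_S$. For $x\in A_0$, the element $g_i^{-1}xg_i$ belongs to $A$ and has the same image under $\iota$ as $x$, so it is equal to $x$. Thus each $g_i$ centralizes $A_0$.

STEP 2: We choose a half-tree that the elements under consideration do not reach. Take an edge $\varepsilon$ on the negative ray of $L$ with
$$f^-(\varepsilon)>\max\{f^-(S),f^-(J)\}.$$
Let $Y$ be the half-tree bounded by $\varepsilon$ that does not contain $o$, and let $v$ be its root.

Suppose that $g\in K$ centralizes $A_0$. Then $A_0$ fixes $[o,go]$, so $f^-([o,go])\le f^-(S)$. By \eqref{eq:shift} we also have $f^-(g[o,zo])\le f^-(J)$. So $\varepsilon$ does not lie in $[o,gzo]$, and we obtain
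\begin{equation}\label{eq:outside}
gzo\notin Y.
\end{equation}

STEP 3: We choose the marker $u$. Let $S'$ be the convex hull of $S$ and $v$. Apply Lemma \ref{lem:halftree} to $Y$ and to the edges of $S'$, obtaining a half-tree $Y'\subseteq Y$, and then choose $u\in K$ with $uL\subseteq Y'$. Neither choice depends on $M$.

Set $\alpha=uz^{-1}o\in Y'$. The segment $[v,\alpha]$ contains a $K$-translate of each edge $e$ of $S'$, and this translate has lattice $\Lambda(e)$. So an element fixing $[v,\alpha]$ has its image under $\iota$ in each $\Lambda(e)$, and it fixes the vertex $v\in S'$. By Lemma \ref{lem:fix},
\begin{equation}\label{eq:deep}
G_{[v,\alpha]}\le G_{S'}\le A_0.
\end{equation}

STEP 4: Suppose that $zu^{-1}gz=a\,zu^{-1}g'z\,a'$ with $a,a'\in A$. Then $g=xg'x'$, where
$$x=(uz^{-1})\,a\,(uz^{-1})^{-1}\quad\text{fixes }\alpha,\qquad x'=za'z^{-1}\quad\text{fixes }zo.$$
Thus $x$ maps $[\alpha,g'zo]$ onto $[\alpha,gzo]$. By \eqref{eq:outside}, both segments begin with $[\alpha,v]$. So $x$ fixes $[\alpha,v]$ pointwise, and $x\in A_0$ by \eqref{eq:deep}.

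It follows that $x$ commutes with $g$ and $g'$, and hence with $x'$. Therefore $g'^{-1}g=xx'$ is a product of two commuting elliptic elements, and so it is elliptic. It also belongs to $\ker\varphi$, which contains $\cC$. By Lemma \ref{lem:affine}, it is trivial.
\end{proof}

\subsection{The decoding formula}

\begin{thm}\label{thm:coding}
There is a definable relation $\beta(i,g;\bar p)$, where $i\in P/K=\bbZ$, $g\in G$ and $\bar p\in G^{d+3}$, with the following property. For all $n\ge1$ and all $g_1,\dots,g_n\in\cC$, there is $\bar p$ such that
$$\beta(i,g;\bar p)\iff g=g_i\qquad\text{for all }1\le i\le n\text{ and all }g\in G.$$
\end{thm}
\begin{proof}
Write $\bar p=(W,z,u,a_1,\dots,a_d)$. We define $\beta(i,g;\bar p)$ as the conjunction of the following conditions:
\begin{enumerate}
\item $z\in P$, and $g$ is a conjugate of $h$ that commutes with $a_1,\dots,a_d$.
\item There is $y\in P$ such that $\delta(y)=2\delta(z)i$, and both $\Cut(y;W,z)$ and $\Cut(yzu^{-1}gz;W,z)$ hold.
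\end{enumerate}
This relation is definable, by Lemma \ref{lem:definable} and Proposition \ref{prop:ring}.

Given $g_1,\dots,g_n$, let $A_0$ and $u$ be as in Proposition \ref{prop:marker}, and let $a_1,\dots,a_d$ generate $A_0$. Apply Proposition \ref{prop:cut} with $b_0=b_{n+1}=1$ and $b_i=u^{-1}g_i$ for $1\le i\le n$, obtaining $z=t^M$ and $W$. The element $y=X_i$ shows that $\beta(i,g_i;\bar p)$ holds.

Conversely, suppose that $y$ witnesses $\beta(i,g;\bar p)$, and set $y'=yzu^{-1}gz$. Then $y'\in P$ and $\delta(y')=2M(i+1)$. By Proposition \ref{prop:cut}, we have $y\in X_iA$ and $y'\in X_{i+1}A$. Hence
$$zu^{-1}gz=y^{-1}y'\in A\,X_i^{-1}X_{i+1}\,A=A\,zu^{-1}g_iz\,A,$$
and $g=g_i$ by Proposition \ref{prop:marker}.
\end{proof}

\section{First-order rigidity}

In this section we deduce the theorems stated in the introduction.

\subsection{Bi-interpretability}

Two structures are \textbf{bi-interpretable} if each is interpreted, with parameters, in the other, and if for each of them the isomorphism between the structure and the copy of itself given by the composite interpretation is definable. We will use the fact that computably enumerable relations are definable in the ring $\bbZ$.

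Let $s_1,\dots,s_m$ generate $G$ as a monoid. We number the words in these letters by setting $\omega(0)$ to be the empty word and
$$\omega(mn+k)=s_k\,\omega(n)\qquad\text{for }n\ge0\text{ and }1\le k\le m.$$
This is a bijection from $\bbN$ to the set of words, and concatenation corresponds to a computable operation $*$ on $\bbN$. Let $\ev(n)\in G$ be the element represented by $\omega(n)$. Since $G$ is finitely presented, the relation $\ev(n)=\ev(n')$ is computably enumerable. The quotient of $(\bbN,*)$ by this relation gives an interpretation of $G$ in $\bbZ$, without parameters. Applying the same formulas to a ring $R\equiv\bbZ$, we obtain a group that we denote by $G(R)$.

\begin{thm}\label{thm:biint}
Let $G$ be a faithful mixed GBS group of rank $d$. Then $G$ is bi-interpretable with the ring $\bbZ$. In particular, this holds for every mixed GBS group of rank one.
\end{thm}
\begin{proof}
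We regard $\bbN$ as a subset of $P/K=\bbZ$, and show that $\ev:\bbN\to G$ is definable in $G$.

Consider first the map $\eta(n)=\ev(n)\,h\,\ev(n)^{-1}\in\cC$. We claim that $\eta(n)=g$ if and only if there is $\bar p$ such that:
\begin{enumerate}
\item For each $0\le i\le n$ there is exactly one element $g_i$ with $\beta(i+1,g_i;\bar p)$.
\item $g_0=h$ and $g_n=g$.
\item $g_{mi+k}=s_kg_is_k^{-1}$ whenever $i\ge0$, $1\le k\le m$ and $mi+k\le n$.
\end{enumerate}
If these conditions hold, then $g_i=\eta(i)$ for all $i\le n$, by induction on $i$. Conversely, Theorem \ref{thm:coding} applied to $\eta(0),\dots,\eta(n)$ provides such a $\bar p$. The conditions are first-order, so $\eta$ is definable.

Next, $\eta(n*k)=\ev(n)\,\eta(k)\,\ev(n)^{-1}$ for all $n,k$, and $\eta$ is onto $\cC$. By Lemma \ref{lem:faithful},
$$\ev(n)=g\iff\eta(n*k)=g\,\eta(k)\,g^{-1}\ \text{ for all }k\in\bbN.$$
So $\ev$ is definable in $G$. It induces the isomorphism from the copy of $G$ inside $G$ onto $G$.

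The isomorphism from the copy of $\bbZ$ inside $\bbZ$ onto $\bbZ$ is induced by $n\mapsto\delta(\ev(n))$, which is defined when $\ev(n)\in P$. Its graph is the set of pairs $(n,j)$ with $\Delta(\ev(n))=\Delta(t)^j$. This set is computable, hence definable in $\bbZ$.

The last statement follows from Lemma \ref{lem:rank-one}.
\end{proof}

\subsection{Consequences}\label{sec:consequences}

A structure is \textit{prime} if it embeds elementarily in every model of its theory. We use the following result of Khelif \cite{Khe07}; see \cite[Section 7]{Nie07} for a proof.

\begin{thm}\label{thm:khelif}
A finitely generated structure in a finite language which is bi-interpretable with the ring $\bbZ$ is QFA and prime.
\end{thm}

\begin{cor}\label{cor:rigid}
Let $G$ be a faithful mixed GBS group of rank $d$. Then we have the following:
\begin{enumerate}
\item $G$ is QFA and prime. In particular, every finitely generated group elementarily equivalent to $G$ is isomorphic to $G$.
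\item A group is elementarily equivalent to $G$ if and only if it is isomorphic to $G(R)$ for some ring $R\equiv\bbZ$.
\item A subset of $G^k$ is definable if and only if its preimage under $\ev$ is definable in the ring $\bbZ$. In particular, $[G,G]$ and all finitely generated subgroups of $G$ are definable.
\end{enumerate}
\end{cor}
\begin{proof}
The first item follows from Theorems \ref{thm:biint} and \ref{thm:khelif}.

If $R\equiv\bbZ$, then $G(R)\equiv G(\bbZ)\cong G$. Conversely, suppose that $H\equiv G$. Since $G$ is prime, we can assume that it is an elementary subgroup of $H$. The formulas for $P/K$ and $\ev$, with the same parameters, then define in $H$ a ring $R\equiv\bbZ$ and an isomorphism $G(R)\to H$.

For the third item, one implication holds because $G$ is interpreted in $\bbZ$, and the other because $\ev$ is definable in $G$. The preimages of the subgroups mentioned are computably enumerable.
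\end{proof}

\subsection{Groups with bounded modular group}

We now drop the assumption that $G$ is mixed.

\begin{thm}\label{thm:bounded}
Let $G$ be a GBS group of rank $d$ such that $\Delta(G)$ has compact closure in $\GL_d(\bbR)$. Then the following are equivalent:
\begin{enumerate}
\item $G$ is faithful.
\item $G$ is bi-interpretable with the ring $\bbZ$.
\item $G$ is QFA.
\end{enumerate}
In rank one, these conditions never hold.
\end{thm}
\begin{proof}
If $\Delta(G)$ is finite, then only finitely many lattices $\Lambda(c)$ occur. Their intersection is a lattice, and so $G$ is not faithful, by Lemma \ref{lem:fix}. This is always the case in rank one.

$1\Rightarrow2$. The finitely generated linear group $\Delta(G)$ is infinite, so by Schur's theorem it contains an element $\Delta(t)$ of infinite order. This matrix is diagonalizable, and its eigenvalues have modulus $1$. If they were all algebraic integers, then they would be roots of unity by Kronecker's theorem, and $\Delta(t)$ would have finite order. The same applies to $\Delta(t)^{-1}$. So $G$ is mixed, and Theorem \ref{thm:biint} applies.

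$2\Rightarrow3$. This is Theorem \ref{thm:khelif}.

$3\Rightarrow1$. Suppose that the kernel $N\le A$ of the action is non-trivial. Identify $N$ with $\iota(N)$, and let $V\subseteq\bbQ^d$ be its span. The group $G$ acts on $N$ through a bounded group of integer matrices, which is finite.

By averaging over the closure of $\Delta(G)$, we find an equivariant projection $\bbR^d\to V\otimes\bbR$. Being such a projection is expressed by linear equations with rational coefficients, so there is also an equivariant projection $\bbQ^d\to V$. Composing it with the translation part of $\varphi$, we obtain a cocycle $G\to V$ which is the identity on $N$. Since $G$ is finitely generated, a positive multiple of this cocycle takes values in $N$.

By Lemma \ref{lem:app-qfa}, every sentence true in $G$ is true in $(N/pN)\rtimes G$ for some prime $p$. This group is finitely generated and has torsion, so it is not isomorphic to $G$. Hence $G$ is not QFA.
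\end{proof}

\subsection{Examples}

\begin{ex}
The group $\BS(2,3)$ is characterized among finitely generated groups by one sentence. In particular, it is not elementarily equivalent to
$$\gen{a,t,s\mid ta^2t^{-1}=a^3,\ sas^{-1}=a},$$
which has a different abelianization. By contrast, adding such a loop to $F_2\times\bbZ$ produces $F_3\times\bbZ$, and does not change the theory.
\end{ex}

\begin{ex}
In \cite[Section 5]{ACK25} there are examples of GBS groups that have the same linear invariants, and are shown to be non-isomorphic by means of a determinant. Their modular groups have rank at least two. By Corollary \ref{cor:rigid}, they are also distinguished by their first-order theories.
\end{ex}

\begin{ex}
Leary and Minasyan \cite{LM21} showed that the group
$$\gen{a,b,t\mid[a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2}$$
is CAT(0) and not biautomatic. It is a GBS group of rank two, and $\Delta(t)$ is a rotation with eigenvalues $(3\pm4i)/5$. This rotation preserves no line and no lattice, so the group is faithful. It is therefore bi-interpretable with $\bbZ$, and QFA.
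\end{ex}

In rank one, Lemma \ref{lem:rank-one} shows that just one case is covered by neither Theorem \ref{thm:biint} nor Theorem \ref{thm:bounded}. Its solvable members are the groups $\BS(1,n)$ with $|n|\ge2$, which are bi-interpretable with $\bbZ$ \cite{Khe07,KM26}. For the others our proof of Proposition \ref{prop:cut} breaks down, as Example \ref{ex:24} shows.

\begin{question}\label{quest}
Let $G$ be a non-solvable GBS group of rank one whose modular group is generated, up to sign, by an integer $n\ge2$. Can $G$ be first-order rigid? In particular, is $\BS(2,4)$ first-order rigid?
\end{question}

\footnotesize
\normalsize

\appendix

\section{Heights on lattices}

The following lemma replaces the valuation at a prime when the rank is greater than one.

\begin{lem}\label{lem:app-height}
Suppose that $Q\in\GL_d(\bbQ)$ has an eigenvalue $\lambda$ that is not an algebraic integer. Then there is a real-valued function $f$ on the set of lattices of $\bbQ^d$ such that
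$$f(\Lambda\cap\Lambda')=\max\{f(\Lambda),f(\Lambda')\}\qquad\text{and}\qquad f(Q\Lambda)=f(\Lambda)-1.$$
\end{lem}
\begin{proof}
The number field $F=\bbQ(\lambda)$ has a discrete valuation $\nu$ with $\nu(\lambda)<0$. Let $\cO$ be its valuation ring, and let $\xi\in F^d$ be an eigenvector of $Q$ for $\lambda$. For a lattice $\Lambda$, denote by $\cO\Lambda\subseteq F^d$ its $\cO$-span. The set $\{c\in F:c\xi\in\cO\Lambda\}$ is a non-zero fractional ideal of $\cO$, so we can define
$$f(\Lambda)=\frac{1}{|\nu(\lambda)|}\min\{\nu(c):c\in F^*,\ c\xi\in\cO\Lambda\}.$$
The ring $\cO$ is torsion-free, hence flat over $\bbZ$, and $\cO\otimes\bbQ^d=F^d$. Therefore $\cO(\Lambda\cap\Lambda')=\cO\Lambda\cap\cO\Lambda'$, which gives the first identity. The second holds because $c\xi\in\cO Q\Lambda$ if and only if $c\lambda^{-1}\xi\in\cO\Lambda$.
\end{proof}

\section{An obstruction to being QFA}

The next lemma adapts the obstruction of Oger and Sabbagh \cite{OS06}, which concerns the centre, to normal subgroups on which the action is finite. By a \textit{cocycle} we mean a map $\tau$ satisfying $\tau(gg')=\tau(g)+g\cdot\tau(g')$.

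\begin{lem}\label{lem:app-qfa}
Let $N\cong\bbZ^r$ be a normal subgroup of a group $G$, on which $G$ acts through a finite group. Suppose that there is a cocycle $\tau:G\to N$ whose restriction to $N$ is multiplication by an integer $m\ge1$. Then every sentence true in $G$ is true in $(N/pN)\rtimes G$ for all but finitely many primes $p$.
\end{lem}
\begin{proof}
Fix a non-principal ultrafilter on the set of primes, and denote ultrapowers by a star. By {\L}o\'s's theorem, and since the ultrafilter is arbitrary, it suffices to show that the ultraproduct of the groups $(N/pN)\rtimes G$ is isomorphic to $G^*$.

We have $N^*=N\otimes\bbZ^*$. Since the action of $G$ on $N$ is finite, $G^*$ acts on $N^*$ through the same finite group, acting on the first factor. Let $D\le\bbZ^*$ be the subgroup of elements divisible by every positive integer. It is a $\bbQ$-vector space of dimension $2^{\aleph_0}$, and since it is divisible there is a retraction $\pi:\bbZ^*\to D$. The map
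$$\sigma=\tfrac1m(1\otimes\pi)\circ\tau^*:G^*\to N\otimes D$$
is a cocycle, and it is the identity on the normal subgroup $N\otimes D$. Hence $H=\sigma^{-1}(0)$ is a subgroup, and $G^*=(N\otimes D)\rtimes H$.

The ultraproduct $E$ of the groups $\bbZ/p\bbZ$ is also a $\bbQ$-vector space of dimension $2^{\aleph_0}$, so $E\oplus D\cong D$. The ultraproduct of the groups $(N/pN)\rtimes G$ is $(N\otimes E)\rtimes G^*$, and $N\otimes D$ acts trivially on $N\otimes E$. Therefore
$$(N\otimes E)\rtimes G^*\cong\bigl(N\otimes(E\oplus D)\bigr)\rtimes H\cong(N\otimes D)\rtimes H=G^*.\qedhere$$
\end{proof}

\end{document}
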